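\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Novikov--Shubin invariants of Cartesian products]{Novikov--Shubin invariants of Cartesian products and the failure of the limit property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
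Novikov and Shubin measured the spectrum near zero on a covering of a closed manifold by an exponent which is defined as a lower limit. L\"uck's product formula for these invariants assumes that it is a proper limit. We settle the problem whether this \emph{limit property} always holds, in the negative. Any numbers $0\le\alpha\le\beta\le\infty$ occur as the lower and the upper limit for a solvable covering of one fixed closed $4$-manifold, and all rational pairs occur for universal coverings of closed $6$-manifolds. The product formula fails as well: two universal coverings with invariant $0$ can have a Cartesian product with invariant $\infty$. In the top degree of complexes without top $L^2$-homology, the lower and upper exponents of a product obey the inequalities familiar from Hausdorff and packing dimension, and no others. These results come from an inverse theorem. In its sharp form it says that, under a mild growth condition, a function is dilatationally equivalent to a spectral density function of an amenable covering if and only if it is of determinant class.
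\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Novikov--Shubin invariant, limit property, product formula, spectral density function\\
Math Subject Classification 2020: 58J50, 20C07, 46L10, 57M10}

\section{Novikov--Shubin invariants and Cartesian products}\label{s1}

Let $G$ be a countable group. We write $\NN(G)$ for its von Neumann algebra and $\tr$ for the standard trace, extended to matrices by summing over the diagonal. A matrix $T$ over $\Z G$ defines a bounded operator between finite powers of $\ell^2(G)$, and we call $T$ injective if this operator is. Its spectral density function is
\[
F_T(\lambda)=\tr\chi_{(0,\lambda]}(|T|),\qquad\lambda>0.
\]
Note that we do not count the kernel. For a non-decreasing function $F\ge0$ that tends to $0$ at $0$, let
\[
\alpha(F)=\liminf_{\lambda\to0}\frac{\log F(\lambda)}{\log\lambda},\qquad
\ua(F)=\limsup_{\lambda\to0}\frac{\log F(\lambda)}{\log\lambda}.
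\]
Both lie in $[0,\infty]$. We put $\log0=-\infty$, so a spectral gap, usually recorded by the symbol $\infty^+$, gives the value $\infty$ here. Two functions are dilatationally equivalent, $F\simeq F'$, if $F(\lambda/C)\le F'(\lambda)\le F(C\lambda)$ for some $C\geq 1$ and all small $\lambda$.

By a covering $\widehat X$ we mean a connected regular covering of a finite CW-complex $X$. We call it solvable or amenable if its deck group is. With $c_p$ the $p$-th cellular differential, put $F_p(\widehat X)=F_{c_p}$, and denote the two exponents of this function by $\alpha_p(\widehat X)$ and $\ua_p(\widehat X)$. The number $\alpha_p(\widehat X)$ is the $p$-th Novikov--Shubin invariant~\cite{ns}. The class of $F_p(\widehat X)$ under $\simeq$ is a homotopy invariant, and for closed Riemannian manifolds it agrees with its counterpart defined by differential forms. See Gromov and Shubin~\cite{gs} and Efremov~\cite{efremov}, and~\cite[Chapter~2]{lueck} for a full account.

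The covering has the \emph{limit property} if $\alpha_p(\widehat X)=\ua_p(\widehat X)$ for all $p$. Under this hypothesis the invariants of a product are determined by those of the factors and by their $L^2$-Betti numbers $b_j^{(2)}$, see~\cite[Theorem~2.55(3)]{lueck}.

\begin{theorem}[L\"uck]\label{formula}
If $\widehat X$ and $\widehat Y$ have the limit property, then $\alpha_q(\widehat X\times\widehat Y)$ is the smallest of the following numbers, where $i,j\ge1$: the sums $\alpha_i(\widehat X)+\alpha_j(\widehat Y)$ with $i+j\in\{q,q+1\}$, the $\alpha_i(\widehat X)$ with $b^{(2)}_{q-i}(\widehat Y)>0$, and the $\alpha_j(\widehat Y)$ with $b^{(2)}_{q-j}(\widehat X)>0$.
\end{theorem}

The role of the hypothesis is easiest to see in the top degree.

\begin{proposition}\label{top}
Let $\widehat X_1,\ldots,\widehat X_n$ be $p$-dimensional coverings with $b_p^{(2)}(\widehat X_i)=0$, that is, with injective top differentials. Then $F_{np}(\prod\widehat X_i)\simeq\prod F_p(\widehat X_i)$.
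\end{proposition}

\begin{proof}
On the product, $c_{np}^*c_{np}$ is the sum of the $n$ operators $1\otimes\cdots\otimes c_p^*c_p\otimes\cdots\otimes1$. Their joint spectral measure is a product measure. Hence $F_{np}(\lambda)$ lies between $\prod F_p(\widehat X_i)(\lambda/\sqrt n)$ and $\prod F_p(\widehat X_i)(\lambda)$.
\end{proof}

For two such coverings, let $a\le\overline a$ and $b\le\overline b$ be the exponents of the factors in degree $p$, and $c\le\overline c$ those of the product in degree $2p$. Proposition~\ref{top} gives
\begin{equation}\label{eq:tricot}
a+b\le c\le\min\{a+\overline b,\ \overline a+b\},\qquad
\max\{a+\overline b,\ \overline a+b\}\le\overline c\le\overline a+\overline b.
\end{equation}
The same inequalities relate the Hausdorff and packing dimensions of two sets and of their product, see Tricot~\cite{tricot}. We will show that nothing more can be said.

We pass from complexes to manifolds by the usual thickening.

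\begin{proposition}\label{thick}
Let $X$ be a finite connected complex of dimension $p\ge2$, and let $D\ge2p$. There is a closed connected smooth $D$-manifold $M$ such that $X$ is homotopy equivalent to a finite complex obtained from $M$ by attaching cells of dimension greater than $D-p$. In particular $\pi_1(M)=\pi_1(X)$, and corresponding coverings satisfy $F_q(\widehat M)\simeq F_q(\widehat X)$ for $q\le D-p$.
\end{proposition}

\begin{proof}
We may assume that $X$ is simplicial, and embed it in $\mathbb R^{D+1}$. A smooth regular neighbourhood consists of handles of index at most $p$. Take its boundary for $M$ and turn the handle decomposition upside down. The last claim holds because $F_q$ only involves the $q$-skeleton.
\end{proof}

Throughout, $f\ll g$ means $f\le Cg$ for a constant $C$.

\section{The limit property}\label{s2}

The limit property is isolated in~\cite[Definition~2.41]{lueck}, see also Kammeyer~\cite{kammeyer}. It is easy to write down functions that violate it, but to our knowledge no covering that does so has been found.

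\begin{problem}\label{p1}
Does every covering of a finite complex, or at least every universal covering of a closed manifold, have the limit property? If not, does the product formula of Theorem~\ref{formula} hold regardless?
\end{problem}

The known computations point to a positive answer. In degree one the exponent is governed by the volume growth of the deck group~\cite[Theorem~2.55(5)]{lueck}. One finds power laws or gaps for virtually cyclic and virtually free groups, see~\cite{kammeyer} and Sauer~\cite{sauer}, and for symmetric spaces, see Olbrich~\cite{olbrich}. The closest earlier work concerns the conjecture of Lott and L\"uck~\cite{ll} that $\alpha_p>0$. Grabowski~\cite{grab} disproved it by constructing, for any $\epsilon>0$, group ring elements with $F_T(\lambda)\gg|\log\lambda|^{-1-\epsilon}$ for all small $\lambda$. Kotowski and Vir\'ag~\cite{kv} obtained $F_T(\lambda)\sim C|\log\lambda|^{-2}$ over lamplighter groups and a lattice in Sol. In these examples the limit still exists, and equals $0$. To answer Problem~\ref{p1} one needs much spectrum at some scales and provably little at others.

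\begin{theorem}\label{limit}
For every $D\ge4$ there is a closed $D$-manifold $M$ which, for any $0\le\alpha\le\beta\le\infty$, has a solvable covering with
\[
\alpha_2(\widehat M)=\alpha,\qquad\ua_2(\widehat M)=\beta.
\]
If $\alpha,\beta\in\Q\cup\{\infty\}$ and $D\ge6$, there is a closed $D$-manifold whose universal covering has $\alpha_3=\alpha$ and $\ua_3=\beta$.
\end{theorem}

This is the case $n=1$ of Theorem~\ref{prod} below. We first treat the elementary side of the matter, which concerns functions only. To make a product behave differently from its factors, one lets the factors take turns on long ranges of scales. In dimension theory this device goes back to Besicovitch and Moran~\cite{bm}. It also underlies Erd\H{o}s' decomposition of a real number into two Liouville numbers~\cite{erdos}, and its version for $n$ factors by Schleischitz~\cite{schl}.

We call $F:(0,1]\to[0,\infty)$ \emph{admissible} if it is non-decreasing and of determinant class, that is
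\[
\int_0^1F(\lambda)\,\frac{d\lambda}{\lambda}<\infty.
\]
We call it \emph{computable} if an algorithm evaluates it at rational points to any given precision. A set $K\subseteq[0,\infty]^n$ is called \emph{rational} if it is finite and all coordinates of its points lie in $\Q\cup\{\infty\}$.

\begin{lemma}\label{turns}
Let $K\subseteq[0,\infty]^n$ be compact and non-empty. There are admissible functions $\Phi_1,\ldots,\Phi_n$ such that for every non-empty $I\subseteq\{1,\ldots,n\}$
\[
\alpha\Big(\prod_{i\in I}\Phi_i\Big)=\min_{x\in K}\sum_{i\in I}x_i,\qquad
\ua\Big(\prod_{i\in I}\Phi_i\Big)=\max_{x\in K}\sum_{i\in I}x_i.
\]
If $K$ is rational, they can be chosen computable.
\end{lemma}

\begin{proof}
Take vectors $\xi_0,\xi_1,\ldots$ with positive rational coordinates whose set of accumulation points is $K$. For integers $0=s_0<s_1<\cdots$, let $\varphi=(\varphi_1,\ldots,\varphi_n)$ be affine on each $[s_k,s_{k+1}]$ with $\varphi(s_k)=\xi_k$. If the $s_k$ grow fast enough, then $|\varphi_i'|\le\varphi_i/2$. Thus $\exp(s)\varphi_i(s)$ increases, and is at least $\varphi_i(0)\exp(s/2)$. Put
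\[
\Phi_i(\lambda)=\lambda^{\varphi_i(\log\log(1/\lambda))}
\]
for $\lambda\le\exp(-1)$, and extend it by a constant. Then $\Phi_i$ is non-decreasing, and it is at most $\exp(-\varphi_i(0)|\log\lambda|^{1/2})$ near $0$, so it is admissible. The exponents of $\prod_{i\in I}\Phi_i$ are the lower and upper limit of $\sum_{i\in I}\varphi_i(s)$. This function is piecewise affine, so both can be read off at the points $s_k$. For rational $K$ all choices can be made by an algorithm.
\end{proof}

The real task is to produce such functions from integer matrices.

\section{Coverings with prescribed spectral density functions}\label{s3}

\subsection{Definitions}
For questions on exponents, a coarser relation than $\simeq$ is enough.

\begin{definition}
For non-decreasing functions $F,F'\geq 0$ tending to $0$ at $0$, write $F\approx F'$ if for every $\epsilon\in(0,1)$ and all small enough $\lambda$
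\[
F(\lambda)\le F'(\lambda^{1-\epsilon})+\lambda^{1/\epsilon},\qquad
F'(\lambda)\le F(\lambda^{1-\epsilon})+\lambda^{1/\epsilon}.
\]
\end{definition}

This is an equivalence relation. It is implied by $\simeq$ and compatible with products. The first inequality gives $\alpha(F)\ge\min\{(1-\epsilon)\alpha(F'),1/\epsilon\}$, and likewise for $\ua$. Hence $\approx$ preserves both exponents.

By Schick~\cite{schick} and Elek and Szab\'o~\cite{es}, the function $F_T$ is admissible for every matrix $T$ over the integral group ring of an amenable, or even sofic, group. So Problem~\ref{p1} leads to the following question.

\begin{problem}\label{p2}
Which admissible functions are spectral density functions, up to $\approx$ or up to $\simeq$?
\end{problem}

\subsection{Main new results}\label{main}
Up to $\approx$ all of them are, and a single matrix suffices.

\begin{theorem}\label{univ}
There are a finitely generated free group $\F$ and a square matrix $\mathbf T$ over $\Z\F$ with the following property. For every admissible $\Phi$ there is a solvable quotient $G$ of $\F$ over which the image $T$ of $\mathbf T$ is injective and satisfies
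\[
F_T\approx\Phi.
\]
If $\Phi$ is computable, then $G$ can be chosen with solvable word problem.
\end{theorem}

As a consequence, we can prescribe the exponents of any number of factors and of all their partial products at once.

\begin{theorem}\label{prod}
Let $n\ge1$, let $K\subseteq[0,\infty]^n$ be compact and non-empty, and put $p=2$. There are solvable coverings $\widehat X_1,\ldots,\widehat X_n$ such that for every non-empty $I\subseteq\{1,\ldots,n\}$
\begin{equation}\label{eq:prod}
\alpha_{p|I|}\Big(\prod_{i\in I}\widehat X_i\Big)=\min_{x\in K}\sum_{i\in I}x_i,\qquad
\ua_{p|I|}\Big(\prod_{i\in I}\widehat X_i\Big)=\max_{x\in K}\sum_{i\in I}x_i.
\end{equation}
One can take the $\widehat X_i$ to be $p$-dimensional with $b^{(2)}_p(\widehat X_i)=0$, or alternatively to cover closed manifolds of any given dimension $D\ge(n+1)p$. In both cases the base does not depend on $i$ or $K$.

If $K$ is rational, the same holds with $p=3$ for universal coverings in place of solvable ones, where now the bases depend on $i$ and $K$.
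\end{theorem}

In particular the inequalities \eqref{eq:tricot} are the only constraints.

\begin{corollary}\label{six}
Numbers $a\le\overline a$, $b\le\overline b$, $c\le\overline c$ in $[0,\infty]$ are the top degree exponents of two $2$-dimensional coverings with $b_2^{(2)}=0$ and of their product if and only if they satisfy \eqref{eq:tricot}.
\end{corollary}

\begin{proof}
Necessity was noted in \S~\ref{s1}. Conversely, by \eqref{eq:tricot} the rectangle $[a,\overline a]\times[b,\overline b]$ contains points with coordinate sums $c$ and $\overline c$. Let $K$ consist of two such points together with $(a,\overline b)$ and $(\overline a,b)$.
\end{proof}

\begin{corollary}\label{fail}
Let $n\ge2$, $D\ge3n+3$, and let $\gamma$ be a positive rational number or $\infty$. There are closed $D$-manifolds whose universal coverings $\widetilde M_1,\ldots,\widetilde M_n$ satisfy
\[
\alpha_{3n}(\widetilde M_1\times\cdots\times\widetilde M_n)=\gamma,
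\]
whereas $\alpha_{3|I|}(\prod_{i\in I}\widetilde M_i)=0$ for every non-empty proper subset $I$ of $\{1,\ldots,n\}$.
\end{corollary}

\begin{proof}
Let $K$ consist of the $n$ points with one coordinate $\gamma$ and all others $0$.
\end{proof}

For $n=2$, the formula of Theorem~\ref{formula} would give
$\alpha_6(\widetilde M_1\times\widetilde M_2)\le\alpha_3(\widetilde M_1)+\alpha_3(\widetilde M_2)=0$, while the true value can be $\infty$. So both parts of Problem~\ref{p1} have a negative answer.

We also give the analytic form of Theorem~\ref{limit}. Let $\vartheta(s)$ be the $L^2$-trace of the heat operator $\exp(-s\Delta_3)$ on $3$-forms of $\widetilde M$, minus $b_3^{(2)}(\widetilde M)$.

\begin{corollary}
For $D\ge7$ and $0\le\alpha\le\beta$ in $\Q\cup\{\infty\}$, there is a closed $D$-manifold $M$ such that for every Riemannian metric on $M$
\[
\liminf_{s\to\infty}\frac{-\log\vartheta(s)}{\log s}=\frac\alpha2,\qquad
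\limsup_{s\to\infty}\frac{-\log\vartheta(s)}{\log s}=\frac\beta2.
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{thick} to the $3$-complex given by Theorem~\ref{prod} for $K=\{\alpha,\beta\}$. Then $F_4(\widetilde M)$ vanishes near $0$. By~\cite{efremov}, the spectral density function $F$ of $\Delta_3^{1/2}$ therefore satisfies $F\simeq F_3(\widetilde M)$. Now use
\[
\exp(-1)F(\lambda)\le\vartheta(\lambda^{-2})\le F(\lambda^{1-\epsilon})+\exp(1-\lambda^{-2\epsilon})\,\vartheta(1),\qquad 0<\lambda,\epsilon<1.\qedhere
\]
\end{proof}

\begin{remark}
Our groups have torsion, and the proof depends on this. We make no claim about aspherical manifolds.
\end{remark}

\subsection{Generalisations}\label{gen}
The construction is precise enough to prescribe the dilatation class itself. This solves Problem~\ref{p2} for $\simeq$, for functions whose increments are not too small.

\begin{theorem}\label{exact}
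Let $N>0$, and let $\Phi:(0,1]\to[0,\infty)$ be non-decreasing with
\begin{equation}\label{eq:growth}
\Phi(2\lambda)-\Phi(\lambda)\gg\lambda^N\qquad\text{as }\lambda\to0.
\end{equation}
The following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is admissible.
\item[(ii)] $\Phi\simeq F_2(\widehat M)$ for a solvable covering of a closed $4$-manifold $M$.
\item[(iii)] $\Phi\simeq F_p(\widehat X)$ for some amenable covering $\widehat X$ and some $p$.
\end{itemize}
The manifold in {\rm(ii)} can be chosen to depend on $N$ only. If $\Phi$ is admissible and computable, then also $\Phi\simeq F_3(\widetilde M)$ for the universal covering of a closed $6$-manifold.
\end{theorem}

For instance, this applies to $F(\lambda)+\lambda^N$ for every admissible $F$ and every $N>0$. Some condition like \eqref{eq:growth} is needed.

\begin{proposition}\label{gap}
There is an admissible function that is not dilatationally equivalent to $F_p(\widehat X)$ for any amenable covering $\widehat X$ and any $p$.
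\end{proposition}

\section{Proofs of results in \S~\ref{main}}\label{s4}

We run a base $4$ counter on a tape with random contents, and damp each of its steps by a constant factor. A run of length about $m$ then yields a singular value that is exponentially small in $m$. The relations of the group tell the counter at which configurations to start and to stop, and so they determine the trace carried by each singular value.

Group ring elements that simulate machines were introduced by Grabowski~\cite{turing}, who also used a counter for the lower bounds in~\cite{grab}. Arbitrary sets were encoded in group relations by Austin~\cite{austin} and by Pichot, Schick and \.Zuk~\cite{psz}, in order to prescribe $L^2$-Betti numbers. Our encoding uses central extensions in the manner of Hall~\cite{hall}. What we add is control of all small singular values, and of their multiplicities, from both sides.

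We start with three lemmas. The first is the standard linearisation of rational expressions, see Cohn~\cite[Chapter~7]{cohn}. It allows us to use inverses freely.

\begin{lemma}\label{lin}
Let $\F$ be a free group and $\pi:\Q\F\to\mathscr R$ a unital homomorphism of $*$-rings. Let $B\in\mathscr R$ be given by a formula built from elements $\pi(f)$ by sums, products, adjoints, and inverses that exist in $\mathscr R$. Then there is a square matrix $\mathbf T_0$ over $\Q\F$, depending only on the formula, such that
\[
\pi(\mathbf T_0)=Z_1\operatorname{diag}(1,\ldots,1,B)\,Z_2
\]
with $Z_1,Z_2$ invertible over $\mathscr R$.
\end{lemma}

\begin{proof}
We claim that $B=\mathbf c\,\Gamma^{-1}\mathbf b$, where the row $\mathbf c$, the column $\mathbf b$ and the invertible matrix $\Gamma$ are images of matrices over $\Q\F$ determined by the formula. The lemma then follows from
\begin{equation}\label{eq:schur}
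\begin{pmatrix}\Gamma&\mathbf b\\ \mathbf c&0\end{pmatrix}
=\begin{pmatrix}\Gamma&0\\ \mathbf c&-1\end{pmatrix}
\begin{pmatrix}1&0\\0&B\end{pmatrix}
\begin{pmatrix}1&\Gamma^{-1}\mathbf b\\0&1\end{pmatrix}.
\end{equation}
The claim is clear for $B=\pi(f)$. It passes to adjoints, and to sums by taking $\Gamma$ block diagonal. For products use
\[
B_1B_2=\begin{pmatrix}\mathbf c_1&0\end{pmatrix}
\begin{pmatrix}\Gamma_1&-\mathbf b_1\mathbf c_2\\0&\Gamma_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\ \mathbf b_2\end{pmatrix}.
\]
If $B$ is invertible, so is the matrix \eqref{eq:schur}, and the lower right entry of its inverse is $-B^{-1}$.
\end{proof}

Let $\MM$ be a von Neumann algebra with a finite faithful normal trace $\tau$. For $T\in\MM$ we define $F_T$ as before, using $\tau$. The operators affiliated with $\MM$ form a $*$-algebra in which exactly the injective elements are invertible. Put $n_X(a)=\tau(\chi_{(a,\infty)}(|X|))$. We use the following facts from Fack and Kosaki~\cite[Lemma~2.5, Theorem~4.2]{fk}. We have $n_{XY}(aa')\le n_X(a)+n_Y(a')$. If $0\le X\le Y$ then $n_X\le n_Y$. Finally H\"older's inequality holds, so that
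\[
\LL=\bigcap_{1\le p<\infty}L^p(\MM,\tau)
\]
is a $*$-algebra containing $\MM$. The next lemma will be applied to matrix algebras over $\MM$.

\begin{lemma}\label{comp}
Let $T,T'\in\MM$, with $T'$ injective and $T=Z_1T'Z_2$. If $Z_1,Z_2$ are invertible in $\LL$, then $T$ is injective and $F_T\approx F_{T'}$. If they are invertible in $\MM$, then $F_T\simeq F_{T'}$.
\end{lemma}

\begin{proof}
The affiliated operator $Z_2^{-1}T'^{-1}Z_1^{-1}$ is inverse to $T$, and $|T^{-1}|=|T^*|^{-1}$ has the same distribution as $|T|^{-1}$. So for $a>0$
\[
F_T(\lambda)\le n_{T^{-1}}\Big(\frac1{2\lambda}\Big)\le F_{T'}(2a^2\lambda)+n_{Z_1^{-1}}(a)+n_{Z_2^{-1}}(a).
\]
If the $Z_i^{-1}$ are bounded, the last two terms vanish for some constant $a$. If they lie in $\LL$, take $a=\lambda^{-\epsilon/3}$. By Chebyshev's inequality these terms are then smaller than any power of $\lambda$. The reverse estimates follow by symmetry.
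\end{proof}

The third lemma shows that the counter can be timed exactly, even if its initial and final values must avoid the digit $3$. For $v\in\{0,1,2,3\}^r$ write $[v]=\sum_{i<r}v_i4^i$. Let $\nu(j)$ be the number of trailing zeros of $j\ge1$ in base $4$, and put $\psi(k)=\sum_{j=1}^k(1+\nu(j))$.

\begin{lemma}\label{digits}
For integers $r\ge1$ and $0\le\ell\le4^{r-1}$ there are $v,v'\in\{0,1,2\}^r$ with $[v]\ge[v']$ and $\psi([v])-\psi([v'])=\ell$.
\end{lemma}

\begin{proof}
We have $\psi(k)=\sum_{i\ge0}\lfloor k/4^i\rfloor$. Hence $\psi([v])=\sum v_ih_i$, where $h_0=1$ and $h_{i+1}=4h_i+1$. Since $h_r\le1+4(h_0+\cdots+h_{r-1})$, induction on $r$ shows that the sums $\sum_{i<r}d_ih_i$ with $d_i\in\{0,\pm1,\pm2\}$ represent all integers of modulus at most $2(h_0+\cdots+h_{r-1})$. This includes $\ell$. Take $v_i=\max\{d_i,0\}$ and $v'_i=\max\{-d_i,0\}$. Then $[v]\ge[v']$, as $\psi$ is strictly increasing.
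\end{proof}

We now define the groups. Let $\Lambda=\{0,\ldots,15\}$ and
\[
\Sigma=\{0,1,2,3\}\times\Lambda,\qquad\Sigma'=\{0,1,2\}\times\Lambda.
\]
The two components of a letter are called its digit and its label. Let $H$ be the elementary abelian $2$-group with basis $a_{i,\sigma,\iota}$, where $i\in\Z$, $\sigma\in\Sigma'$, $\iota\in\{0,1\}$. Let $L=H\rtimes\langle t\rangle$, where $t$ has infinite order and conjugation by $t$ raises $i$ by one. For a word $w=w_0\cdots w_{r-1}$ over $\Sigma'$, of length $|w|=r$, put $a_{w,\iota}=\prod_{i<r}a_{i,w_i,\iota}$. For non-empty words these elements are pairwise distinct involutions.

Let $\WW_0,\WW_1$ be any two sets of non-empty words over $\Sigma'$, and put $\mathscr O=\{a_{w,\iota}:\iota\in\{0,1\},\ w\in\WW_\iota\}$. Let $E$ be the group with generators
\[
z,\qquad x_{i,j},\ y_{i,j}\quad(i\in\Z,\ 1\le j\le6),\qquad b_g\quad(g\in L)
\]
and the following relations. All generators have square $1$, we have
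\[
[x_{i,j},y_{i,j}]=z,\qquad\text{and}\qquad[b_g,b_h]=z\quad\text{if }g^{-1}h\in\mathscr O,
\]
and all other pairs of generators commute. Order the generators other than $z$. Then every element of $E$ is uniquely $1$ or $z$ times an increasing product of them. Indeed, the relations hold in the central extension of a vector space over $\Z/2$ given by the bilinear cocycle that counts the non-commuting pairs in the wrong order.

The group $L$ acts on $E$. It fixes $z$, it acts on the index of $b_g$ by left multiplication, $H$ fixes all $x_{i,j},y_{i,j}$, and $t$ raises their index $i$ by one. Put
\[
G=G(\WW_0,\WW_1)=E\rtimes L.
\]
This group is solvable, since $E$ and $L$ are metabelian, and $z$ is central of order two. By the normal form, its word problem is solvable if $\WW_0,\WW_1$ are decidable. It is generated by the finitely many elements $z$, $t$, $b:=b_1$, $x_{0,j}$, $y_{0,j}$, $a_{0,\sigma,\iota}$. We let $\F$ be the free group on these symbols. For $a\in H$ we have $(ab)^2=b_ab_1$. Therefore, for every word $w$ over $\Sigma'$,
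\begin{equation}\label{eq:oracle}
(a_{w,\iota}b)^4=\begin{cases}z,&w\in\WW_\iota,\\1,&w\notin\WW_\iota.\end{cases}
\end{equation}

Let $\mathsf e=(1-z)/2$ and $\MM=\mathsf e\,\NN(G)$, with the normalised trace $\tau=2\tr$. In $\MM$ we write $g$ for $\mathsf eg$, so that $z=-1$, and $\tau(g)=0$ for $g\in G\setminus\{1,z\}$. Thus the $y_{i,j}$ are commuting, independent, uniformly distributed signs. We let $y_{i,1},y_{i,2}$ encode a digit and $y_{i,3},\ldots,y_{i,6}$ a label, in the same way for all $i$. This gives independent uniformly distributed letters $\omega_i\in\Sigma$, and we identify events concerning them with projections in $\MM$.

Let $P_i(d)$ be the event that $\omega_i$ has digit $d$, and put $J=P_{-1}(3)$. Conjugation by $x_{i,j}$ changes the sign $y_{i,j}$ and no other. Multiplying $P_i(d)$ on the left by the appropriate one of $1,x_{i,1},x_{i,2},x_{i,1}x_{i,2}$, we get a partial isometry $C_i(d',d)$ which changes the digit at $i$ from $d$ to $d'$. Let $\mathscr B_i\subseteq\MM$ be the $\Q$-algebra generated by the $x_{i,j},y_{i,j},a_{i,\sigma,\iota}$ with first index $i$. These algebras commute with each other. For $U_0\in\mathscr B_0$ we write $U_i=t^iU_0t^{-i}\in\mathscr B_i$.

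\begin{lemma}\label{sweep}
Let $U_0,W_0\in\mathscr B_0$ with $\|U_0\|\le1$ and $U_0P_0(3)=0$. Put $V_0=1-P_0(3)$. For $0<\zeta\le1$ we have
\begin{equation}\label{eq:sweep}
J(1-\zeta U_0t)^{-1}W_0(1-\zeta t^{-1}V_0)^{-1}J=\sum_{r\ge0}\zeta^{2r}JU_0\cdots U_{r-1}W_r.
\end{equation}
The inverses exist in $\MM$ if $\zeta<1$, and in $\LL$ if $\zeta=1$.
\end{lemma}

\begin{proof}
We have $(U_0t)^r=U_0\cdots U_{r-1}t^r$ and $(t^{-1}V_0)^r=V_{-1}\cdots V_{-r}t^{-r}$. Since $U_i=U_iV_i$, both are contractions with support of trace at most $(3/4)^r$. So the two geometric series converge in every $L^p$ with $p<\infty$, and in norm if $\zeta<1$. The left hand side of \eqref{eq:sweep} equals
\[
\sum_{r,s\ge0}\zeta^{r+s}P_{-1}(3)\,U_0\cdots U_{r-1}W_r\,V_{r-1}\cdots V_{r-s}\,P_{r-s-1}(3)\,t^{r-s}.
\]
We collect factors with the same index. If $s>r$, the term vanishes because $P_{-1}(3)V_{-1}=0$. If $s<r$, it vanishes because $U_iP_i(3)=0$ for $i=r-s-1$. The terms with $s=r$ give the right hand side.
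\end{proof}

The next proposition is the core of the paper. The case $\theta=0$ is needed now, and $\theta=1$ in \S~\ref{s5}.

\begin{proposition}\label{core}
Let $\delta\in(0,1)$ be rational, $\kappa=\delta^4$ and $\theta\in\{0,1\}$. There is a square matrix $\mathbf T$ over $\Z\F$ with the following property. For every admissible $\Phi$ there are sets $\WW_0,\WW_1$ and a non-decreasing function $F^\flat$ such that the image $T$ of $\mathbf T$ over $G(\WW_0,\WW_1)$ is injective, and
\begin{align*}
F_T&\approx F^\flat,&|F^\flat(\lambda)-\Phi(\kappa^m)|&\ll4^{-m^2}&&\text{if }\theta=0,\\
F_T&\simeq F^\flat,&|F^\flat(\lambda)-\Phi(\kappa^m)|&\ll(9/10)^m&&\text{if }\theta=1,
\end{align*}
for all large $m$ and $\kappa^m\le\lambda<\kappa^{m-1}$. If $\Phi$ is computable, then $\WW_0,\WW_1$ can be chosen decidable.
\end{proposition}

\begin{proof}
Put $\rho=\delta^2$ and $\eta=\rho^\theta$.

\underline{Construction of the operators}: For now $\WW_0,\WW_1$ are arbitrary. For a word $w$ over $\Sigma'$ of length $r\ge0$, let $P_w$ be the event that $\omega_0\cdots\omega_{r-1}=w$ and that the digits at $-1$ and at $r$ equal $3$. These projections are mutually orthogonal, and
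\begin{equation}\label{eq:Pw}
\tau(P_w)=4^{-3|w|-2},\qquad\sum_wP_w=J,\qquad\sum_{|w|\ge r}\tau(P_w)\le(3/4)^r.
\end{equation}
Apply Lemma~\ref{sweep} with $\zeta=\delta^\theta$, $W_0=P_0(3)$ and $U_0=\sum_{\sigma\in\Sigma'}\chi_{\{\omega_0=\sigma\}}a_{0,\sigma,\iota}$. It yields
\[
Q_\iota=\sum_w\eta^{|w|}P_w\,a_{w,\iota},\qquad\iota=0,1.
\]
The $P_w$ commute with $H$ and with $b$. Hence by \eqref{eq:oracle}
\[
Q_\iota^4=\sum_w\eta^{4|w|}P_w,\qquad
R_\iota:=\frac{Q_\iota^4-(Q_\iota b)^4}{2}=\sum_{w\in\WW_\iota}\eta^{4|w|}P_w.
\]
Next apply Lemma~\ref{sweep} with $\zeta=\delta$, $U_0=C_0(3,0)$ and $W_0=\sum_{d=1}^3C_0(d-1,d)$, and multiply by $\rho$. This gives
\[
S=\sum_{r\ge0}\rho^{r+1}J\,C_0(3,0)\cdots C_{r-1}(3,0)\sum_{d=1}^3C_r(d-1,d).
\]
On the event $J$, the operator $S$ subtracts $1$ from the $4$-adic integer formed by the digits at $0,1,2,\ldots$. It does so with weight $\rho^{r+1}$ if this integer has exactly $r$ trailing zeros. The summands are multiples of partial isometries with mutually orthogonal initial projections and mutually orthogonal final projections, so $\|S\|\le\rho<1$. Moreover $S$ commutes with all events that concern labels only. Define
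\[
A=R_1(1-S)^{-1}R_0,\qquad B=A^*A+(1-J)+(Q_0^4-R_0).
\]
By \eqref{eq:sweep}, the bounded operator $B$ is given by a formula as in Lemma~\ref{lin}, with $\mathscr R=\LL$ if $\theta=0$ and $\mathscr R=\MM$ if $\theta=1$. The formula depends only on $\delta$ and $\theta$. With $\mathbf T_0$ from that lemma and a common denominator $k_0\ge1$, put
\[
\mathbf T=k_0\Big(\frac{1-z}2\,\mathbf T_0+\frac{1+z}2\,\mathrm{Id}\Big).
\]
Its image $T$ equals $k_0\pi(\mathbf T_0)$ over $\MM$, and $k_0\mathrm{Id}$ over $(1-\mathsf e)\NN(G)$. Suppose that $B$ is injective. By Lemma~\ref{comp}, so is $T$, and
\begin{equation}\label{eq:TB}
F_T\approx\tfrac12F_B\quad\text{if }\theta=0,\qquad F_T\simeq\tfrac12F_B\quad\text{if }\theta=1.
\end{equation}
Here $F_B$ is taken with respect to $\tau=2\tr$.

\underline{Construction of the sets of words}: Put $p_m=2(\Phi(\kappa^m)-\Phi(\kappa^{m+1}))$. Since $\Phi$ is admissible,
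\begin{equation}\label{eq:moment}
\sum_{j\ge m}p_j=2\Phi(\kappa^m),\qquad\sum_{m\ge1}mp_m=2\sum_{m\ge1}\Phi(\kappa^m)<\infty.
\end{equation}
Let $r_m^-$ be the integer with $4m\le4^{r_m^-}<16m$. Let $r_m^+=m^2$ if $\theta=0$, and $r_m^+=\lfloor m/8\rfloor$ if $\theta=1$. Fix $m_0$ so large that $r_m^-\le r_m^+$ for $m\ge m_0$, and
\begin{equation}\label{eq:m0}
\rho^{m_0}\le\frac13,\qquad\sum_{m\ge m_0}(256mp_m+m^{-2})\le1.
\end{equation}
For $m\ge m_0$ put $\varepsilon_m=4^{-3r_m^+-2}$, and choose an integer multiple $q_m\ge0$ of $\varepsilon_m$ with
\begin{equation}\label{eq:qm}
q_m\le p_m\le q_m+2\varepsilon_m.
\end{equation}
Expanding $q_m/\varepsilon_m$ in base $64$, we write
\begin{equation}\label{eq:expand}
q_m=\sum_{r=r_m^-}^{r_m^+}c_{m,r}4^{-3r-2}
\end{equation}
with integers $c_{m,r}\ge0$, where $c_{m,r}\le63$ for $r>r_m^-$. For each pair $(m,r)$ we create $c_{m,r}$ \emph{items} of level $m$ and length $r$. Every item has $m\le4^{r-1}$, so there are finitely many of each length. Furthermore
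\[
\sum_rc_{m,r}16^{-r}\le16\cdot4^{r_m^-}q_m+\frac{63}{15}16^{-r_m^-}\le256mp_m+m^{-2}.
\]
By \eqref{eq:m0}, the sum of $16^{-r}$ over all items is at most $1$. This is Kraft's inequality. It lets us assign to each item a word $u\in\Lambda^r$ so that no assigned word is a prefix of the word of another item. Indeed, treat the items in order of length. At each step the earlier words exclude fewer than $16^r$ candidates, and we take the first remaining one.

For each item, the integer $\ell=m-8\theta r$ satisfies $0\le\ell\le4^{r-1}$. Choose $v,v'$ by Lemma~\ref{digits}. Let $w$ be the word over $\Sigma'$ with digits $v$ and labels $u$, and $w'$ the word with digits $v'$ and labels $u$. Finally let $\WW_0$ be the set of all these $w$, and $\WW_1$ the set of all these $w'$. Different items give different words.

If $\Phi$ is computable, then $q_m$ can be computed from an approximation of $p_m$ with error below $\varepsilon_m/2$. So the items of any given length can be listed together with their words, and $\WW_0,\WW_1$ are decidable.

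\textbf{Claim:} We have $\frac14B_0\le B\le4B_0$, where
\[
B_0=\sum_{\text{items}}\kappa^mP_w+(1-J)+\sum_{w\notin\WW_0}\eta^{4|w|}P_w.
\]

\underline{Proof of the claim}: For an item, let $\Pi_u$ be the event that the labels at $0,\ldots,r-1$ spell $u$. By the prefix condition these projections are mutually orthogonal. They commute with $S$, $R_0$ and $R_1$, and
\[
R_0\Pi_u=\eta^{4r}P_w,\qquad R_1\Pi_u=\eta^{4r}P_{w'},\qquad R_0=\sum_{\text{items}}R_0\Pi_u.
\]
Hence $A$ is the orthogonal direct sum of the operators
\[
A_u=A\Pi_u=\eta^{8r}\sum_{j\ge0}P_{w'}S^jP_w.
\]
Put $k=[v]-[v']$, so that $0\le k<4^r$. The operator $S^j$ lowers the number formed by the digits at $0,\ldots,r-1$ by $j$ modulo $4^r$. Thus $P_{w'}S^jP_w=0$ unless $j\equiv k\bmod4^r$. During the first $k$ steps this number runs from $[v]$ down to $[v']\ge0$, so no digit outside $0,\ldots,r-1$ changes. The product of the weights of these steps is $\rho^{\psi([v])-\psi([v'])}=\rho^\ell$. Therefore $S^kP_w=\rho^\ell Y$, where $Y^*Y=P_w$ and $YY^*=P_{w'}$. Since $\eta^{8r}\rho^\ell=\rho^m$, we obtain
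\[
A_u=\rho^m\Big(Y+P_{w'}\sum_{j\ge1}S^{j4^r}Y\Big).
\]
As $4^r\ge m_0$, the series $\sum_{j\geq 1} S^{j4^r}$ has norm at most $1/2$ by \eqref{eq:m0}. With $\kappa=\rho^2$ this gives $\frac14\kappa^mP_w\le A_u^*A_u\le\frac94\kappa^mP_w$. Summing over the items proves the claim.

\underline{The spectral density function}: By \eqref{eq:Pw} the operator $B_0$ is injective. By the claim so is $B$, and $F_B\simeq F_{B_0}$. In view of \eqref{eq:TB} we may take $F^\flat=\frac12F_{B_0}$. By \eqref{eq:Pw} and \eqref{eq:expand}, the projections $P_w$ of the items of level $j$ have total trace $q_j$. So for $m\ge m_0$ and $\kappa^m\le\lambda<\kappa^{m-1}$,
\[
F_{B_0}(\lambda)=\sum_{j\ge m}q_j+\sum_{w\notin\WW_0,\ \eta^{4|w|}\le\lambda}\tau(P_w).
\]
By \eqref{eq:moment} and \eqref{eq:qm}, the first sum differs from $2\Phi(\kappa^m)$ by at most $2\sum_{j\ge m}\varepsilon_j$.

\underline{Case 1}: $\theta=0$. This difference is $\ll4^{-m^2}$. The second sum is empty, because $\eta=1>\lambda$.

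\underline{Case 2}: $\theta=1$. The difference is $\ll4^{-3m/8}$. Since $\eta^{4|w|}=\kappa^{2|w|}$, the second sum only involves words with $|w|\ge m/2$, so it is at most $(3/4)^{m/2}$ by \eqref{eq:Pw}. Both bounds are $\ll(9/10)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Apply Proposition~\ref{core} with $\delta=1/2$ and $\theta=0$. For $\kappa^m\le\lambda<\kappa^{m-1}$ we have $\Phi(\kappa\lambda)\le\Phi(\kappa^m)\le\Phi(\lambda)$, and $4^{-m^2}$ is eventually smaller than any power of $\lambda$. Hence $F_T\approx F^\flat\approx\Phi$.
\end{proof}

It remains to turn matrices into differentials, which is done in the standard way.

\begin{proof}[Deduction of Theorems~\ref{prod} and~\ref{limit} from Theorem~\ref{univ}]
Take $\Phi_1,\ldots,\Phi_n$ from Lemma~\ref{turns}. Theorem~\ref{univ} gives solvable quotients $G_i$ of $\F$ and injective images $T_i$ of $\mathbf T$ with $F_{T_i}\approx\Phi_i$. For a square matrix, neither injectivity nor $F_T$ depends on whether it acts on rows or on columns, since $T^*T$ and $TT^*$ have the same moments.

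Let $k$ be the size of $\mathbf T$, and write its entries as $\sum_{g\in\F}n_{j,l,g}\,g$. Form a wedge of circles, one for each free generator of $\F$, and $k$ further ones $s_1,\ldots,s_k$. For $1\le j\le k$ attach a $2$-cell along $\prod_{l,g}(gs_lg^{-1})^{n_{j,l,g}}$, taken in any order. Call the resulting complex $X$. Sending each $s_l$ to $1$ defines an epimorphism $\pi_1(X)\to\F$. Let $\widehat X_i$ be the covering belonging to $\pi_1(X)\to\F\to G_i$. Its top differential is $T_i$ followed by the inclusion of a direct summand. So $b_2^{(2)}(\widehat X_i)=0$ and $F_2(\widehat X_i)=F_{T_i}$.

If $K$ is rational, we may assume that $G_i$ has solvable word problem. By Higman's theorem~\cite{higman}, every finitely generated recursively presented group embeds in a finitely presented one, so $G_i\subseteq G_i'$ with $G_i'$ finitely presented. The inclusion $\NN(G_i)\subseteq\NN(G_i')$ preserves the trace. Hence over $G_i'$ the matrix $T_i$ is still injective, with the same spectral density function. Take the wedge of a presentation complex of $G_i'$ with $k$ two-spheres. The spheres span a free $\Z G_i'$-submodule of $\pi_2$, and we attach $k$ three-cells according to the rows of $T_i$. The resulting complex has fundamental group $G_i'$. Its universal covering $\widehat X_i$ has $b_3^{(2)}(\widehat X_i)=0$ and $F_3(\widehat X_i)=F_{T_i}$.

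In both cases Proposition~\ref{top} gives
\[
F_{p|I|}\Big(\prod_{i\in I}\widehat X_i\Big)\simeq\prod_{i\in I}F_{T_i}\approx\prod_{i\in I}\Phi_i,
\]
and \eqref{eq:prod} follows from Lemma~\ref{turns}.

Finally, replace each base by the $D$-manifold from Proposition~\ref{thick}. Up to homotopy, a product of the complexes arises from the product of the corresponding manifolds by attaching cells of dimension greater than $D-p\ge np$. So the fundamental groups agree, and \eqref{eq:prod} is unaffected. Theorem~\ref{limit} is the case $n=1$, $K=\{\alpha,\beta\}$.
\end{proof}

\section{Proofs of generalisations in \S~\ref{gen}}\label{s5}

For $\theta=1$ all inverses in the construction are bounded, so the dilatation class is preserved. The price is a polynomial error term, which \eqref{eq:growth} absorbs.

\begin{proof}[Proof of Theorem~\ref{exact}]
Clearly (ii) implies (iii). Admissibility is invariant under $\simeq$, so (iii) implies (i) by the result of~\cite{schick,es} quoted in \S~\ref{s3}.

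Assume (i). Choose a rational $\delta\in(0,1)$, depending only on $N$, with $\kappa^{N+1}\ge9/10$. Apply Proposition~\ref{core} with $\theta=1$. For $\kappa^m\le\lambda<\kappa^{m-1}$ we have $(9/10)^m\le\lambda^{N+1}$. Thus, for some constant $C$ and small $\lambda$,
\[
\Phi(\kappa\lambda)-C\lambda^{N+1}\le F^\flat(\lambda)\le\Phi(\lambda)+C\lambda^{N+1}.
\]
By \eqref{eq:growth}, it follows that $\Phi(\kappa\lambda/2)\le F^\flat(\lambda)\le\Phi(2\lambda)$ for small $\lambda$. Hence $F_T\simeq F^\flat\simeq\Phi$. The matrix $\mathbf T$ depends on $N$ only, and for computable $\Phi$ the group has solvable word problem. The two complexes built in the deduction of Theorem~\ref{prod} have $F_2=F_T$ and $F_3=F_T$ respectively. Proposition~\ref{thick} with $D=4$ and $D=6$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Let $\lambda_k=2^{-k!}$ for $k\ge1$, and $\Phi(\lambda)=\sqrt2\sum_{\lambda_k\le\lambda}\lambda_k$. This function is admissible. Suppose $F_T\simeq\Phi$ with constant $C$, for a matrix $T$ over $\Z G$ with $G$ amenable. For large $k$, the function $F_T$ is then constant and equal to $\Phi(\lambda_k)$ on the non-empty interval $(C\lambda_k,\lambda_{k-1}/C)$. The trace is faithful, so these intervals do not meet the spectrum of $|T|$. The spectral projection between two consecutive intervals is therefore a matrix over the reduced group $C^*$-algebra. Its trace is the irrational number $\sqrt2\lambda_k$.

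On the other hand, amenable groups satisfy the Baum--Connes conjecture by Higson and Kasparov~\cite{hk}. For groups satisfying this conjecture, L\"uck~\cite{trace} proved that all such projections have rational trace. This is a contradiction.
\end{proof}

\end{document}
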